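\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\T}{\mathcal{T}}
\title{Hardness of Project Scheduling on a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Budget problem asks how to spend a fixed amount on speeding up the jobs of a project so that it ends as early as possible. For durations in $\{0,1,\dots,\ell\}$, an $O(\log\ell)$-approximation has been known since 1998, while the best hardness factor has been $3/2$. Assuming the Unique Games Conjecture, we show that the problem is hard to approximate within $H_\ell-\epsilon$, where $H_\ell=1+\frac12+\dots+\frac1\ell$. In particular, it has no constant factor approximation. We also give an algorithm with makespan at most $H_\ell\cdot\OPT+\ell$, so $H_\ell$ is the exact asymptotic threshold for every $\ell$.

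The same reduction answers two more questions about time-cost tradeoffs. If the budget may be exceeded by a factor $1/(1-\mu)$, the asymptotic threshold for the makespan is $\ln(1/\mu)/(1-\mu)$; the previous guarantee was $1/\mu$. For the Deadline problem on projects of depth $N$, the known $N/2$-approximation is optimal. The reduction builds on Svensson's layered dictatorship gadget and the ``It Ain't Over Till It's Over'' theorem.
\end{abstract}

\section{Introduction}

In the \emph{Discrete Time-Cost Tradeoff problem} we are given a partially ordered set of jobs. Each job has a list of \emph{modes}, and a mode consists of a nonnegative cost and a duration in $\{0,1,\dots,\ell\}$. A \emph{realization} picks one mode for each job. Its cost is the sum of the chosen costs, and its \emph{makespan} is the largest total duration of a chain. The model goes back to the critical path method of Kelley and Walker~\cite{KW59}, and it gives rise to two optimization problems. The \emph{Budget problem} minimizes the makespan subject to a cost of at most $B$. The \emph{Deadline problem} minimizes the cost subject to a makespan of at most $T$. With linear cost functions both reduce to network flow~\cite{Ful61,Kel61}, but with discrete modes they are strongly NP-hard~\cite{DDGW97}.

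The first approximation algorithms are due to Skutella~\cite{Sku98}. For the Budget problem he obtained the ratio $3/2$ when $\ell=2$, which is optimal unless $\mathrm{P}=\mathrm{NP}$, and the ratio $O(\log\ell)$ in general. He also gave a bicriteria algorithm that, for any $\mu\in(0,1)$, loses a factor $1/(1-\mu)$ in cost and a factor $1/\mu$ in makespan. De\u{\i}neko and Woeginger~\cite{DW01} showed that the two losses cannot both be made arbitrarily close to $1$.

Later progress concerns the Deadline problem. Svensson~\cite{Sve13} proved that it has no constant factor approximation under the Unique Games Conjecture (UGC)~\cite{Kho02}. Daboul, Held and Vygen~\cite{DHV23} studied projects of \emph{depth} $N$, in which every chain has at most $N$ jobs. They gave an $N/2$-approximation and proved UGC-hardness within any factor below $(N+2)/4$. The factor $N/2$ is known to be optimal for vertex cover in $N$-partite hypergraphs~\cite{GSS15}, but that is a more general problem.

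These results on the Deadline problem do not extend to the Budget problem. In Svensson's instances, for example, paying nothing already meets the deadline up to a small constant factor. To our knowledge, no factor above $3/2$ has been ruled out for the Budget problem, and it has remained open whether Skutella's logarithm can be replaced by a constant. We show that it cannot, and we determine the threshold.

\begin{theorem}\label{thm:budget}
Consider the Budget problem with durations in $\{0,\dots,\ell\}$, where $\ell\ge2$, and let $\OPT$ be the optimal makespan.
\begin{itemize}
\item[(a)] Assuming the UGC, for every fixed $\ell$ and all constants $\epsilon,C>0$, it is NP-hard to find a realization within the budget that has makespan at most $(H_\ell-\epsilon)\OPT+C$.
\item[(b)] A realization within the budget that has makespan at most $H_\ell\cdot\OPT+\min\{\ell,\OPT\}$ can be found in time polynomial in $\ell$ and the input size.
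\end{itemize}
\end{theorem}

Thus the best asymptotic ratio is exactly $H_\ell$, and the best absolute ratio lies between $H_\ell$ and $H_\ell+1$. We do not determine where in this interval it lies. Our next result describes what can be gained by exceeding the budget.

\begin{theorem}\label{thm:bi}
Fix a rational $\mu\in(0,1)$ and let $\alpha(\mu)=\frac{\ln(1/\mu)}{1-\mu}$. Suppose we are given a project and numbers $B,T$ such that some realization has cost at most $B$ and makespan at most $T$.
\begin{itemize}
\item[(a)] Assuming the UGC, for every $\epsilon>0$ it is NP-hard to find a realization of cost at most $B/(1-\mu)$ and makespan at most $(\alpha(\mu)-\epsilon)T$, even if $\ell\le\epsilon T$.
\item[(b)] A realization of cost at most $B/(1-\mu)$ and makespan at most $\alpha(\mu)T+\min\{\ell,T\}$ can be found in polynomial time.
\end{itemize}
\end{theorem}

For small $\mu$, part (b) improves the guarantee $1/\mu$ exponentially. Finally, we close the gap left in~\cite{DHV23}.

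\begin{theorem}\label{thm:depth}
Assuming the UGC, for every $N\ge3$ and $\epsilon>0$, it is NP-hard to approximate the Deadline problem on projects of depth $N$ within a factor $N/2-\epsilon$.
\end{theorem}

A proof of the UGC has recently been announced~\cite{OAI26}. We do not use it, and we keep the conjecture as an explicit assumption.

All three hardness results come from a single reduction. Its starting point is Svensson's gadget for DAG Vertex Deletion~\cite{Sve13}, which in turn builds on Bansal and Khot~\cite{BK09}. From it we take three ideas: layers of hypercubes joined by tests that shift every coordinate cyclically, a quantile of each layer as a measure of progress, and the ``It Ain't Over Till It's Over'' theorem to show that this quantile must advance.

The new difficulty is that paying for a job removes its duration but not its precedence constraints. A failed test can therefore not be deleted. This affects the construction in two places. First, we cannot attach random sub-cubes to the tests. We hide them in the precedence constraints between layers instead, where they cost a dictator very little time. This use of monotonicity is related to the sharp threshold arguments of Dinur and Safra~\cite{DS05}. Second, a violated Unique Games constraint delays everything after it. We limit the damage by indexing the hypercubes by trees of bounded size, which iterates the passage to tuples of neighbors used by Khot and Regev~\cite{KR08}. The harmonic number appears because each layer has tests of all durations $1,\dots,\ell$, each with its own period.

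Section~\ref{sec:gadget} presents the gadget, and Section~\ref{sec:ug} turns it into a reduction from Unique Games. Section~\ref{sec:cons} derives the three hardness results, and Section~\ref{sec:alg} gives the algorithms.

\section{Preliminaries}

\subsection{Influences and the ``It Ain't Over Till It's Over'' Theorem}

Let $[M]=\{0,\dots,M-1\}$, and give $[M]^R$ the uniform distribution. We expand $g:[M]^R\to\mathbb{R}$ as $g=\sum_\phi\hat g(\phi)X_\phi$ in an orthonormal product basis indexed by $\phi\in[M]^R$, where index $0$ stands for the constant function. Write $|\phi|$ for the number of nonzero entries of $\phi$. The influence of coordinate $r$ is $\Inf_r(g)=\sum_{\phi:\phi_r\ne0}\hat g(\phi)^2$.

For $\nu\in(0,1)$, let $g^\nu(x)$ be the expected value of $g$ after each coordinate of $x$ is resampled independently with probability $\nu$. Then $g^\nu=\sum_\phi(1-\nu)^{|\phi|}\hat g(\phi)X_\phi$. We put $\Inf^\nu_r(g)=\Inf_r(g^\nu)$. This is a convex function of $g$. Since $j(1-\nu)^{2j}\le1/\nu$ for all $j\ge0$, Parseval's identity gives the following.

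\begin{observation}\label{obs:sum}
If $g:[M]^R\to[0,1]$, then $\Inf^\nu_r(g)\le1$ for all $r$, and $\sum_r\Inf^\nu_r(g)\le1/\nu$.
\end{observation}

For $x\in[M]^R$ and $S\subseteq[R]$, the sub-cube $C_{x,S}$ consists of the points that agree with $x$ outside $S$. We write $g(C_{x,S})$ for the average of $g$ on it. Whenever $(x,S)$ is random, $x$ is uniform and, independently, $S$ contains each coordinate independently with probability $1/M$. The next statement is the qualitative form of the ``It Ain't Over Till It's Over'' theorem of Mossel, O'Donnell and Oleszkiewicz~\cite[Section~4.3]{MOO10}.

\begin{theorem}\label{thm:moo}
For all $M\ge2$ and $\beta,\beta'\in(0,1)$ there are $\gamma,\theta>0$ with the following property. For every $R$ and every $g:[M]^R\to[0,1]$ with $\E[g]=\beta$ and $\max_r\Inf_r(g)\le\theta$, we have $\Pr_{x,S}[g(C_{x,S})<\gamma]\le\beta'$.
\end{theorem}

We need the standard variant for the influences $\Inf^\nu_r$.

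\begin{lemma}\label{lem:over}
For all $M\ge2$ and $\beta\in(0,1)$ there are $\gamma,\theta,\nu\in(0,1)$ with the following property. For every $R$ and every $g:[M]^R\to[0,1]$ with $\E[g]\ge\beta$ and $\max_r\Inf^\nu_r(g)\le\theta$, we have $\Pr_{x,S}[g(C_{x,S})<\gamma]\le\beta$.
\end{lemma}

\begin{proof}
Scaling $g$ down, we may assume that $\E[g]=\beta$. Apply Theorem~\ref{thm:moo} to $g^\nu$ with $\beta'=\beta/2$, and call the resulting constants $2\gamma$ and $\theta$. They do not depend on $\nu$, and $\Pr[g^\nu(C_{x,S})<2\gamma]\le\beta/2$. Moreover,
\[
\E_{x,S}\big[(g-g^\nu)(C_{x,S})^2\big]=\sum_\phi\Big(1-\frac1M\Big)^{|\phi|}\big(1-(1-\nu)^{|\phi|}\big)^2\hat g(\phi)^2\le\nu^2\max_{j\ge0}j^2e^{-j/M}\le\nu^2M^2 .
\]
Choose $\nu$ so that $\nu^2M^2\le\beta\gamma^2/2$. By Markov's inequality, $g(C_{x,S})$ and $g^\nu(C_{x,S})$ then differ by more than $\gamma$ with probability at most $\beta/2$.
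\end{proof}

\subsection{Unique Games}

A Unique Games instance consists of a regular bipartite graph with vertex set $U$ and, for each edge $\{u,w\}$, permutations $\pi_{u,w}=\pi_{w,u}^{-1}$ of a label set $[R]$. A labeling $\rho:U\to[R]$ satisfies the edge if $\rho(u)=\pi_{u,w}(\rho(w))$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling.

\begin{conjecture}[\cite{Kho02}]
For all $\zeta,\xi>0$ there is an $R$ for which it is NP-hard to tell instances with label set $[R]$ and value at least $1-\zeta$ from those with value at most $\xi$.
\end{conjecture}

For $z\in[M]^R$ and a permutation $\pi$, the point $z\circ\pi$ has coordinates $(z\circ\pi)_r=z_{\pi(r)}$.

\section{Dictatorship Gadget}\label{sec:gadget}

The gadget has an integer parameter $N\ge2$, the number of layers, and three further positive integer parameters $\Delta<\ell$ and $W$. Informally, a good schedule spreads the jobs of a layer over a time window of width $W$, and this window moves forward by $\Delta$ per layer. Put $m_d=\min\{d,W\}$. We call $(\Delta,\ell,W)$ \emph{admissible} if, for every integer $d$ with $\Delta<d\le\ell$, the number $m_d$ divides $W$ and $m_d\ge d-\Delta$. We fix an admissible triple and set
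\[
c^*=\sum_{d=\Delta+1}^{\ell}\frac{d-\Delta}{m_d},\qquad M=NW,\qquad\delta=\frac1{4N^2\ell}.
\]
Let $\gamma,\theta,\nu$ be given by Lemma~\ref{lem:over} for this $M$ and $\beta=\delta^2/2$. The gadget has the following properties.
\begin{itemize}
\item \emph{(Completeness:)} Every coordinate yields a realization of makespan at most $N\Delta+W$ and cost at most $Nc^*$.
\item \emph{(Soundness:)} Every realization whose cost and makespan sum to less than $N\ell-1$ yields a function $f:[M]^R\to\{0,1\}$ with $\Inf^\nu_r(f)>\theta$ for some $r$.
\end{itemize}

\subsection{Construction}

A letter $s\in[M]$ stands for a delay of $s/N$. For each $d\in\{1,\dots,\ell\}$ we define a permutation $\sigma_d$ of $[M]$. If $d\le\Delta$, it is the identity. If $d>\Delta$, we cut $[M]$ into consecutive blocks of $Nm_d$ letters, and $\sigma_d$ adds $N(d-\Delta)$ cyclically within each block. For $d>\Delta$, a fraction $(d-\Delta)/m_d$ of the letters \emph{wrap around}. We have
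\begin{equation}\label{eq:shift}
\Delta+\frac{\sigma_d(s)-s}{N}=
\begin{cases}
\Delta\ge d&\text{if }d\le\Delta,\\
d&\text{if $d>\Delta$ and $s$ does not wrap around},\\
d-m_d\ge0&\text{if $d>\Delta$ and $s$ wraps around}.
\end{cases}
\end{equation}
We let $\sigma_d$ act on $[M]^R$ coordinatewise. A \emph{layer of weight $\omega$} consists of the following jobs.
\begin{itemize}
\item For each $x\in[M]^R$ there are two \emph{bit-jobs}, the entry $a_x$ and the exit $b_x$. Both have a single mode, with duration $0$ and cost $0$.
\item For each $x\in[M]^R$ and $d\in\{1,\dots,\ell\}$ there is a \emph{test-job} $t_{x,d}$, with precedence constraints $a_x<t_{x,d}<b_{\sigma_d(x)}$. It is either \emph{slow}, with duration $d$ and cost $0$, or \emph{fast}, with duration $0$ and cost $\omega/M^R$.
\end{itemize}
The gadget has layers $i=0,\dots,N-1$, each of weight $1$; superscripts indicate the layer. Write $z\preceq y$ if $z_r\le y_r+1$ for all $r$. Consecutive layers are joined by the constraints
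\[
b^{i-1}_z<a^i_y\qquad\text{whenever }z\preceq y .
\]
Making all tests fast costs $N\ell$. A chain contains at most one test from each layer, so the makespan never exceeds $N\ell$.

\subsection{Completeness}\label{sec:gadcomp}

Fix a coordinate $r$, and run the bit-jobs at the times
\begin{equation}\label{eq:times}
\tau(a^i_x)=i\Delta+\frac{i+x_r}{N},\qquad\tau(b^i_x)=(i+1)\Delta+\frac{i+x_r}{N}.
\end{equation}
If $z\preceq y$, then $i-1+z_r\le i+y_r$, so $\tau(b^{i-1}_z)\le\tau(a^i_y)$. The time between $a^i_x$ and $b^i_{\sigma_d(x)}$ is the quantity~\eqref{eq:shift} for $s=x_r$. Hence the schedule is feasible if we make $t^i_{x,d}$ fast exactly when $d>\Delta$ and $x_r$ wraps around. This costs $c^*$ per layer.

All times are at most $\tau^*=N\Delta+(N+M-2)/N$, which is less than $N\Delta+W+1$. The makespan of a realization is an integer, so it is at most $N\Delta+W$.

\subsection{Soundness}

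Fix a realization, and let $\tau$ give the earliest start times. These are integers between $0$ and the makespan. For a layer, define
\begin{itemize}
\item $\lo$ as the largest integer $h$ with $\Pr_x[\tau(a_x)<h]\le\delta$, and
\item $\hi$ as the smallest integer $h$ with $\Pr_x[\tau(b_x)>h]\le\delta$.
\end{itemize}
Both lie between $0$ and the makespan. Our first claim says that a layer can save cost only by spending time.

\begin{claim}\label{cl:layer}
A layer of weight $\omega$ costs at least $\omega\big(\ell-(\hi-\lo)-2\delta\ell\big)$.
\end{claim}

\begin{proof}
Fix $d$. As $\sigma_d$ is a permutation, at least a fraction $1-2\delta$ of the points $x$ satisfy
\[
\lo\le\tau(a_x)\le\tau(b_{\sigma_d(x)})\le\hi .
\]
In particular $\hi-\lo\ge0$. If $d>\hi-\lo$, then $t_{x,d}$ is fast for all these $x$. At most $\hi-\lo$ values of $d$ fail this condition, and the claim follows.
\end{proof}

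The second claim shows that the predecessors of a random entry include a random sub-cube.

\begin{claim}\label{cl:couple}
A random pair $(x,S)$ can be coupled with a uniform point $y\in[M]^R$ so that $z\preceq y$ for all $z\in C_{x,S}$.
\end{claim}

\begin{proof}
For $r\in S$, set $y_r=M-1$. For $r\notin S$, independently set $y_r=x_r-1$ with probability $x_r/(M-1)$, and $y_r=x_r$ otherwise. Then $z\preceq y$ on the whole sub-cube. Given $r\notin S$, each value $s\le M-2$ is taken by $y_r$ with probability
\[
\frac1M\Big(1-\frac{s}{M-1}+\frac{s+1}{M-1}\Big)=\frac1{M-1}.
\]
So the coordinates of $y$ are independent and uniform.
\end{proof}

Now let $f_i$ be the indicator of $\tau(b^{i-1}_x)\ge\hi_{i-1}$. Its mean exceeds $\delta$. Suppose that $\Inf^\nu_r(f_i)\le\theta$ for all $r$. By Lemma~\ref{lem:over}, with probability at least $1-\delta$ the sub-cube $C_{x,S}$ contains a point where $f_i=1$. By Claim~\ref{cl:couple}, we then have $\tau(a^i_y)\ge\hi_{i-1}$. Therefore $\lo_i\ge\hi_{i-1}$.

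If this holds for all $i\ge1$, then $\sum_i(\hi_i-\lo_i)$ is at most the makespan. By Claim~\ref{cl:layer}, cost and makespan then sum to at least $N\ell-2\delta N\ell\ge N\ell-1$.

\section{Hardness from Unique Games}\label{sec:ug}

The following theorem contains all our hardness results.

\begin{theorem}\label{thm:gap}
Assume the UGC, and fix $N\ge2$ and an admissible triple $(\Delta,\ell,W)$. For projects of depth at most $N$ with durations in $\{0,\dots,\ell\}$, it is NP-hard to tell the following two cases apart.
\begin{itemize}
\item \emph{(Completeness):} Some realization has makespan at most $N\Delta+W$ and cost at most $Nc^*+1$.
\item \emph{(Soundness):} In every realization, cost and makespan sum to at least $N\ell-1$.
\end{itemize}
\end{theorem}

It follows from Lemmas~\ref{lem:comp} and~\ref{lem:sound} below. We keep the constants of Section~\ref{sec:gadget}, and choose an integer $K$ with $(1-\gamma)^K\le\delta^2/2$. We then invoke the conjecture with
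\[
\zeta=\frac{1}{N^2\ell K^N},\qquad\xi=\frac{\delta\nu\theta^2}{32}.
\]
None of these constants depends on $R$.

\subsection{Reduction}

Take a Unique Games instance with vertex set $U$ and degree $D$. We define sets $\T_0,\dots,\T_{N-1}$ of \emph{trees}, each of which has a \emph{root} in $U$. The trees in $\T_0$ are the vertices of $U$, and each is its own root. For $i\ge1$, a tree in $\T_i$ is a tuple $P=(u;P_1,\dots,P_K)$. Here $u\in U$ is the root, and the \emph{children} $P_1,\dots,P_K$ are trees in $\T_{i-1}$, not necessarily distinct, whose roots are neighbors of $u$.

Every vertex is the root of exactly $D^{K+\dots+K^i}$ trees in $\T_i$, so the number of trees is polynomial. By regularity, a uniform tree in $\T_i$ has the following properties.
\begin{itemize}
\item Its root $u$ is uniform in $U$.
\item Given $u$, its children are independent. Each is obtained by picking a uniform neighbor $w$ of $u$ and a uniform tree in $\T_{i-1}$ with root $w$. We call such a tree a \emph{random child of $u$}.
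\item A random child of a uniform vertex is uniform in $\T_{i-1}$.
\end{itemize}

The project contains one layer of weight $1/|\T_i|$ for each $i$ and each $P\in\T_i$. We denote its jobs by $a^P_x$, $b^P_x$ and $t^P_{x,d}$. If $P$ has root $u$ and a child $P'$ with root $w$, we add the constraints
\[
b^{P'}_{z\circ\pi_{u,w}}<a^P_y\qquad\text{whenever }z\preceq y .
\]
The construction takes polynomial time. A chain contains at most one test-job for each $i$. Removing the bit-jobs, while keeping the induced partial order on the test-jobs, changes neither costs nor makespans. The result has depth at most $N$, and it is the output of the reduction. In the analysis we keep the bit-jobs.

\subsection{Completeness}

\begin{lemma}\label{lem:comp}
If the Unique Games instance has value at least $1-\zeta$, then some realization has makespan at most $N\Delta+W$ and cost at most $Nc^*+1$.
\end{lemma}

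\begin{proof}
Let $\rho$ be an optimal labeling. Call all trees in $\T_0$ \emph{good}. Call any other tree good if its children are good and $\rho$ satisfies the edges from its root to their roots. Whether a tree is good depends on at most $NK^N$ edges. In a uniform tree, each of these is a uniform edge. So at most a fraction $\zeta NK^N$ of each $\T_i$ is bad.

For a good tree $P\in\T_i$ with root $u$, schedule its layer as in Section~\ref{sec:gadcomp}, using~\eqref{eq:times} with $r=\rho(u)$. For a bad tree, make all tests fast and run all its jobs at time $\tau^*$.

We check the constraints between a tree $P$ and a child $P'$, with roots $u$ and $w$. If $P$ is bad, they hold because no job ends after $\tau^*$. If $P$ is good, then so is $P'$, and for $z\preceq y$ we have
\[
(z\circ\pi_{u,w})_{\rho(w)}=z_{\rho(u)}\le y_{\rho(u)}+1 .
\]
By~\eqref{eq:times}, the constraint holds in this case too.

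As before, the makespan is at most $\lfloor\tau^*\rfloor\le N\Delta+W$. The good trees cost at most $Nc^*$ in total, and the bad trees cost at most $N\ell\cdot\zeta NK^N=1$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If the Unique Games instance has value at most $\xi$, then in every realization, cost and makespan sum to at least $N\ell-1$.
\end{lemma}

Fix a realization with earliest start times $\tau$, and define $\lo(P)$ and $\hi(P)$ for the layer of each tree $P$ as before. The inequality $\lo_i\ge\hi_{i-1}$ from the gadget now holds in an approximate, averaged form.

\begin{claim}\label{cl:key}
For every $i\in\{1,\dots,N-1\}$ and every integer $h\ge1$,
\[
\Pr_{P\in\T_i}[\lo(P)\ge h]\ \ge\ \Pr_{P'\in\T_{i-1}}[\hi(P')\ge h]-2\delta .
\]
\end{claim}

\begin{proof}
For $P'\in\T_{i-1}$, let $f_{P'}:[M]^R\to\{0,1\}$ be the indicator of $\tau(b^{P'}_x)\ge h$. For $u\in U$, define
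\[
g_u(z)=\E_{P'}\big[f_{P'}(z\circ\pi_{u,w})\big],
\]
where $P'$ is a random child of $u$ and $w$ is its root. Call $u$ \emph{influential} if $\Inf^\nu_r(g_u)>\theta$ for some coordinate $r=r(u)$.

We first show that at most a fraction $\delta$ of the vertices are influential. Let
\[
L(P')=\{r:\Inf^\nu_r(f_{P'})\ge\theta/2\}.
\]
By Observation~\ref{obs:sum}, $|L(P')|\le2/(\nu\theta)$. If $u$ is influential, convexity gives
\[
\E_{P'}\big[\Inf^\nu_{\pi_{w,u}(r(u))}(f_{P'})\big]>\theta .
\]
As influences are at most $1$, a random child $P'$ of $u$ has $\pi_{w,u}(r(u))\in L(P')$ with probability at least $\theta/2$.

Now label the vertices independently. With probability $1/2$, a vertex $v$ receives the label $r(v)$. Otherwise it picks a uniform tree $P'\in\T_{i-1}$ with root $v$ and receives a uniform element of $L(P')$. If the required label does not exist, we use an arbitrary one. Suppose that more than a fraction $\delta$ of the vertices are influential. Then the edge between a uniform vertex $u$ and a uniform neighbor $w$ is satisfied with probability at least
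\[
\delta\cdot\frac14\cdot\frac\theta2\cdot\frac{\nu\theta}2>\xi ,
\]
which is a contradiction.

Next, fix a vertex $u$ that is not influential. Let $p_u$ be the probability that a random child of $u$ has $\hi(P')\ge h$. We show that
\begin{equation}\label{eq:local}
\Pr_{P\in\T_i}\big[\lo(P)\ge h\ \big|\ P\text{ has root }u\big]\ge p_u-\delta .
\end{equation}
This is trivial if $p_u<\delta$, so assume $p_u\ge\delta$. When $\hi(P')\ge h$, we have $\E[f_{P'}]>\delta$. Hence $\E[g_u]\ge\delta^2$, and Lemma~\ref{lem:over} shows that $g_u(C_{x,S})\ge\gamma$ except with probability $\delta^2/2$.

Sample $(x,S,y)$ as in Claim~\ref{cl:couple} and, independently, a uniform tree $P\in\T_i$ with root $u$. Condition on an outcome $(x,S,y)$ with $g_u(C_{x,S})\ge\gamma$. Each of the $K$ children $P'$ of $P$, independently and with probability at least $\gamma$, has $f_{P'}(z\circ\pi_{u,w})=1$ for some $z\in C_{x,S}$. One such child suffices to force $\tau(a^P_y)\ge h$, because $z\preceq y$. Therefore
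\[
\Pr_{P,y}[\tau(a^P_y)<h]\le\frac{\delta^2}2+(1-\gamma)^K\le\delta^2 .
\]
If $\lo(P)<h$, then $\Pr_y[\tau(a^P_y)<h]>\delta$. By Markov's inequality, this happens for at most a fraction $\delta$ of the trees with root $u$. This proves~\eqref{eq:local}.

Finally, the average of $p_u$ over $U$ is $\Pr_{P'\in\T_{i-1}}[\hi(P')\ge h]$. Averaging~\eqref{eq:local}, and losing at most $\delta$ for the influential vertices, gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $\overline{\lo}_i$ and $\overline{\hi}_i$ be the averages of $\lo(P)$ and $\hi(P)$ over $\T_i$. All start times lie in $\{0,\dots,N\ell\}$. Summing Claim~\ref{cl:key} over $h=1,\dots,N\ell$ thus gives $\overline{\lo}_i\ge\overline{\hi}_{i-1}-2\delta N\ell$. If $T'$ is the makespan, it follows that
\[
\sum_{i=0}^{N-1}\big(\overline{\hi}_i-\overline{\lo}_i\big)\le\overline{\hi}_{N-1}+2\delta N^2\ell\le T'+2\delta N^2\ell .
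\]
By Claim~\ref{cl:layer}, the cost is at least $N\ell-T'-2\delta N^2\ell-2\delta N\ell\ge N\ell-T'-1$.
\end{proof}

\section{Budgets, Bicriteria Guarantees and Bounded Depth}\label{sec:cons}

We now choose the parameters in Theorem~\ref{thm:gap}, always setting $T=N\Delta+W$ and $B=Nc^*+1$. In the first two applications we take $W=\ell!$. Then $m_d=d$, the triple is admissible for every $\Delta<\ell$, and
\begin{equation}\label{eq:cstar}
c^*=\ell-\Delta-\Delta(H_\ell-H_\Delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:budget}(a)]
Take $\Delta=1$, so that $c^*=\ell-H_\ell$. With budget $B$, the completeness case has $\OPT\le N+\ell!$. The soundness case has $\OPT\ge N\ell-1-B=NH_\ell-2$. For a large enough constant $N$, this exceeds $(H_\ell-\epsilon)(N+\ell!)+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}(a)]
Take integers with $\Delta=\mu\ell$, large enough that $(H_\ell-H_\Delta)/(1-\mu)\ge\alpha(\mu)-\epsilon/2$. The completeness case has a realization of cost at most $B$ and makespan at most $T$. In the soundness case, by~\eqref{eq:cstar}, a realization of cost at most $B/(1-\mu)$ has makespan at least
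\[
N\ell-1-\frac{Nc^*+1}{1-\mu}=N\Delta\cdot\frac{H_\ell-H_\Delta}{1-\mu}-1-\frac1{1-\mu}.
\]
For a large enough constant $N$, this exceeds $(\alpha(\mu)-\epsilon)T$, and $\ell\le\epsilon T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Here $N$ is given. Let $Y$ be a large even integer, and take $\Delta=W=NY/2$ and $\ell=\Delta+Y$. For $\Delta<d\le\ell$ we have $m_d=W\ge Y\ge d-\Delta$. So the triple is admissible, and
\[
c^*=\frac{Y(Y+1)}{2W}=\frac{Y+1}N .
\]
In the completeness case, the deadline $T$ can be met at cost at most $Y+2$. In the soundness case, meeting it costs at least $N\ell-1-T=NY/2-1$. The ratio tends to $N/2$ as $Y$ grows.
\end{proof}

\section{Matching Algorithms}\label{sec:alg}

Both algorithms round the linear relaxation used by Skutella~\cite{Sku98}. They stretch the time axis unevenly, so that the cost is random while the bound on the makespan is fixed.

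\subsection{The Relaxation}

Fix an integer $T\ge0$. Discard all modes longer than $T$, and put $\ell'=\min\{\ell,T\}$. If a job has no mode left, then $T$ is infeasible. Otherwise, let $d_j$ be the shortest duration of job $j$. For $x\ge d_j$, let $c_j(x)$ be the least cost of a mode of duration at most $x$. With $w_{j,d}=c_j(d-1)-c_j(d)\ge0$, we have
\[
c_j(x)=c_j(\ell')+\sum_{d_j<d\le\ell'}w_{j,d}\,\mathbf 1[x<d].
\]
A job has no more nonzero terms $w_{j,d}$ than modes.

The program $\mathrm{LP}(T)$ has start and finish times $s_j,f_j\in[0,T]$. Its constraints are $f_j\le s_k$ for $j<k$ in the partial order, and $x_j:=f_j-s_j\ge d_j$. It minimizes
\[
\sum_j\Big(c_j(\ell')+\sum_{d_j<d\le\ell'}w_{j,d}\max\{0,1-x_j/d\}\Big).
\]
Its value is at most the cost of any realization with makespan at most $T$.

We may assume that the optimal solution is integral. To see this, add one uniform random number from $[0,1)$ to all $s_j$ and $f_j$, and round down. The constraints are preserved. Each $x_j$ moves to an adjacent integer and keeps its mean, and the objective is linear in $x_j$ between adjacent integers. There are only polynomially many outcomes, so we can take the best one.

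A \emph{stretching} is a measure $\Phi$ on $(0,T]$ that gives every interval at least its length. We allot to job $j$ the time from $\Phi((0,s_j])$ to $\Phi((0,f_j])$, whose length is $x'_j=\Phi((s_j,f_j])\ge x_j$. Any choice of modes that fit into these intervals has makespan at most $\Phi((0,T])$.

\subsection{Keeping the Budget}

\begin{proof}[Proof of Theorem~\ref{thm:budget}(b)]
Let $T$ be the least integer for which $\mathrm{LP}(T)$ has value at most $B$. Then $T\le\OPT\le n\ell$, where $n$ is the number of jobs. The case $T=0$ is trivial, so assume $T\ge1$.

Form a multiset of $T$ integers from $\{1,\dots,\ell'\}$ in which exactly $\lceil T/d\rceil$ elements are at least $d$, for each $d=1,\dots,\ell'$. Assign them in uniformly random order to the unit slots $(0,1],\dots,(T-1,T]$, as their new lengths. Whatever the order, the total length is
\[
\sum_{d=1}^{\ell'}\lceil T/d\rceil\le H_\ell T+\ell'\le H_\ell\cdot\OPT+\min\{\ell,\OPT\}.
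\]

Consider a job $j$ and a duration $d\le\ell'$ with $x=x_j<d$, and put $k=d-x+1\ge2$. All slots have new length at least $1$. So $x'_j\ge d$ as soon as one of the $x$ slots of $j$ has new length at least $k$. Let $E_{j,d}$ be the event that none has. If $x=0$, then $\Pr[E_{j,d}]=1=1-x/d$. If $x\ge1$, then $k\le\ell'$, and at least a fraction $1/k$ of the multiset is at least $k$. As we sample without replacement, Bernoulli's inequality gives
\[
\Pr[E_{j,d}]\le\Big(1-\frac1k\Big)^{x}=\Big(1+\frac1{k-1}\Big)^{-x}\le\frac{k-1}{k-1+x}=1-\frac xd .
\]
Give each job the cheapest mode that fits. The cost is then at most
\[
Z=\sum_j\Big(c_j(\ell')+\sum_{x_j<d\le\ell'}w_{j,d}\mathbf 1[E_{j,d}]\Big),
\]
and $\E[Z]$ is at most the value of $\mathrm{LP}(T)$, hence at most $B$. After the lengths of some slots are fixed, the probability of $E_{j,d}$ is zero or a ratio of binomial coefficients. The method of conditional expectations therefore finds an order with $Z\le B$ in time polynomial in $T$ and the input size.
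\end{proof}

For $\ell=2$ the total length is at most $\lceil3T/2\rceil$. When $\ell$ is very large, standard scaling gives an $(H_n+2)$-approximation in polynomial time. Guess an upper bound $T$ on $\OPT$ by binary search, discard the longer modes, and round all durations down to multiples of $T/n$. This leaves durations in $\{0,\dots,n\}$ in the new unit, and it changes every makespan by at most $T$.

\subsection{Exceeding the Budget}

Skutella's bicriteria algorithm can be viewed as stretching the whole axis by $1/\mu$. He also considered a random choice of this factor, which bounds cost and makespan in expectation. We obtain both bounds at once by using different factors at different times.

\begin{proof}[Proof of Theorem~\ref{thm:bi}(b)]
We may assume that $T$ is a positive integer. Solve $\mathrm{LP}(T)$, whose value is at most $B$. Choose $t_0\in(0,T]$ uniformly, and let $u(t)=((t-t_0)\bmod T)/T$. Let $\Phi$ have density
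\[
\frac1{\mu+(1-\mu)u(t)}\ge1,
\]
together with an atom of mass $\ell'$ at $t_0$. Its total mass is $\alpha(\mu)T+\ell'$.

Consider a job $j$ and a duration $d\le\ell'$, and put $p=x_j/d$ and $q=(p-\mu)/(1-\mu)$. Say that $d$ is \emph{available} for $j$ if $p\ge1$, or if $p>\mu$ and $u(f_j)\le q$. We check that an available duration fits. This is clear if $p\ge1$, and also if the atom lies in $(s_j,f_j]$. In the remaining case $u$ increases on $(s_j,f_j]$. The density is then at least $1/(\mu+(1-\mu)q)=1/p$ on this whole interval, so $x'_j\ge x_j/p=d$.

The duration $d_j$ is always available, and if $d$ is available then so is every shorter duration. Give each job its cheapest mode of available duration. Since $u(f_j)$ is uniform in $[0,1)$, the probability that $d$ is unavailable is at most $\max\{0,1-p\}/(1-\mu)$. The expected cost is thus at most $B/(1-\mu)$. For each mode, the values of $t_0$ that make it available form a cyclic interval with rational endpoints. So there are polynomially many distinct outcomes, and we return the cheapest.
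\end{proof}

\end{document}
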